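\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\title{On quantifier elimination for type-definable groups in separably closed fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Fact}[Theorem]{Fact}
\newcommand{\U}{\mathcal U}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\FP}{\F_p^{\rm alg}}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\Fr}{\operatorname{Fr}}
\begin{document}
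\maketitle

\begin{abstract}
Benoist, Bouscaren and Pillay derived function field Mordell-Lang from Manin-Mumford by proving quantifier elimination for $A^\sharp=p^\infty A(\U)$, where $A$ is an abelian variety over a saturated separably closed field $\U$ of finite degree of imperfection. We prove quantifier elimination for every type-definable group of finite relative Morley rank in $\U$. For a semiabelian variety $G$ with abelian quotient $A$, we show that $G^\sharp$ has quantifier elimination if and only if the $p$-adic Tate modules of $G(\U)$ and $A(\U)$ have the same rank. Neither proof uses Zariski geometries. We then describe the definable sets of $G^\sharp$ for arbitrary $G$, and show that its first order theory is always superstable.
\end{abstract}

\section{Introduction}

The model-theoretic proofs of function field Mordell-Lang in characteristic $p$ go through the group $G^\sharp=\bigcap_m p^mG(\U)$, where $G$ is a semiabelian variety over a saturated separably closed field $\U$. This group is only type-definable, so the projection of a relatively definable subset of $(G^\sharp)^{n+1}$ need not be relatively definable. When it always is, one says that $G^\sharp$ has quantifier elimination, or QE. Benoist, Bouscaren and Pillay proved QE for abelian varieties \cite[Theorem 3.1]{BBP}. This is the central theorem of their deduction of Mordell-Lang from Manin-Mumford, which avoids the dichotomy for Zariski geometries used by Hrushovski \cite{Hr}.

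Their proof depends on the completeness of abelian varieties, on the decomposition into simple factors, and on thinness of the types involved. Some restriction is needed: there are semiabelian $G$ for which $G^\sharp$ has no relative Morley rank \cite{BBP1}, and Omar Aziz showed that QE fails for such an example \cite{OA}. The comments after Fact 3.2 of \cite{BBP} raise the issue of whether finite relative Morley rank implies QE, and see no general reason why it should. The sequel \cite{BBP2} treats semiabelian Mordell-Lang by another route, reducing it to the abelian case through the socle theorem.

We show that in separably closed fields the implication does hold: {\em every type-definable group of finite relative Morley rank has QE} (Theorem \ref{QE}). The group need not be commutative, generated by minimal types, or thin (for minimal groups which are not thin, see \cite{Bl}). From this we obtain {\em a necessary and sufficient condition for $G^\sharp$ to have QE}, in terms of the $p$-power torsion of $G(\U)$ (Theorem \ref{criterion}). These two results do not use the dichotomy. As in \cite{BBP}, Zilber's indecomposability argument provides minimal types to work with, and our treatment of algebraic elements is related to the proofs that minimal types are Zariski (\cite{Hr}, \cite{De}). In place of completeness we use the homogeneity of quotient maps of groups.

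When QE fails, the structure induced on $G^\sharp$ is not saturated, and it is not even clear that its theory is stable. We prove that {\em it is superstable for every $G$}, and eliminate quantifiers relative to an explicit auxiliary structure (Theorem \ref{general}). In the function field setting of \cite{BBP} the answer is simpler: {\em for every semiabelian variety, QE holds once the type-definable subgroups are named} (Theorem \ref{ff}). An example shows that this simpler form is false over larger fields. This last part does use Hrushovski's theorem, and so the dichotomy. It also owes much to Moosa and Scanlon \cite{MS}, who introduced sums of Frobenius orbits and proved quantifier elimination and stability for finitely generated Frobenius modules; see also Derksen and Masser \cite{DM}.

We do not treat infinite degree of imperfection. Outside the semiabelian case we only prove our condition for QE to be sufficient.

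\section{Preliminaries}

Throughout, $\U$ is a saturated separably closed field of characteristic $p$, of finite nonzero degree of imperfection and of cardinality greater than $2^{\aleph_0}$. The field $C=\bigcap_m\U^{p^m}$ is algebraically closed and has the same cardinality as $\U$. Definable and type-definable sets may use a small set of parameters, and the rank of a type or a type-definable set is its $U$-rank. For stable groups we refer to \cite{Po}.

\subsection{The $\lambda$-topology}

Fix a $p$-basis of $\U$. Each $a\in\U$ is uniquely $\sum_i\lambda_{m,i}(a)^{p^m}M_i$, where the $M_i$ are the monomials in the $p$-basis with exponents less than $p^m$. For a tuple $a$ we write $a_\infty$ for the family of all these components. For a variety $V$ over $\U$, taking components gives a bijection $\lambda_m:V(\U)\to\Lambda_mV(\U)$ with the points of another variety, and this is a group isomorphism when $V$ is an algebraic group \cite{BD}. A {\em basic closed set} is the preimage under some $\lambda_m$ of a Zariski closed set. A {\em closed set} is an intersection of basic closed sets; countably many always suffice.

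\begin{Fact}[see \cite{De}]\label{scf}
The theory of $\U$ is stable, and definable subsets of $V(\U)$ are Boolean combinations of basic closed sets. Over a model $K$ containing the $p$-basis, the definable closure of $a$ is $K(a_\infty)$ and its algebraic closure is $K(a_\infty)^{\rm sep}$. Tuples $a,b$ are independent over $K$ if and only if $K(a_\infty)$ and $K(b_\infty)$ are linearly disjoint over $K$.
\end{Fact}

\subsection{Type-definable groups and induced structures}

The {\em induced structure} on a type-definable set $X$ has a predicate for each relatively definable subset of each $X^n$. We say that $X$ {\em has QE} if projections of such sets are again relatively definable. This is equivalent to quantifier elimination for the structure induced over any small set over which $X$ is defined \cite[Lemma 2.9]{BBP}.

A type-definable group has the {\em DCC} if it has no infinite descending chain of relatively definable subgroups. A group of finite relative Morley rank has finite $U$-rank and the DCC (see \cite{BBP1}).

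\begin{Fact}\label{groups}
Every type-definable group is relatively definably isomorphic to a subgroup $\G$ of $H(\U)$, for some algebraic group $H$. For such a $\G$:
\newline (i) $\G$ is an intersection of definable subgroups, and is closed. If $\G$ has the DCC, all its type-definable subgroups are relatively definable.
\newline (ii) If $\G$ is connected, it is the smallest closed set containing its generic type.
\newline (iii) If $\G$ is connected, a relatively definable homomorphism $h$ from $\G$ to an algebraic group is given, locally in the $\lambda$-topology, by rational functions of $x_\infty$. In particular ${\rm id}\times h$ is continuous on $\U^j\times\G$.
\end{Fact}

\noindent{\em Comments.} In a stable theory, type-definable groups and subgroups are intersections of definable ones \cite{Po}, and the definable groups of $\U$ are of the form $H(\U)$ by \cite{BD}. A definable subgroup becomes constructible, hence Zariski closed, after applying some $\lambda_m$. For (ii), the closure of the generic type is a nonempty translation invariant subset of $\G$. For (iii), $h$ has this form at the generic type by Fact \ref{scf}, hence on a nonempty open set by (ii), hence everywhere by translation.

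\subsection{Two ways of extending a type-definable set}

Equip $\U$, together with sorts $\N$ and $\Z_p$, with {\em all} relations. Take an elementary extension $\U^*$ which is $\kappa$-saturated for some $\kappa$ greater than the size of this language. Each set $X\subseteq\U^n$ then has an extension $X^*$. If $X$ is type-definable, we also have the set $X(\U^*)$ of solutions of its defining formulas. Always $X^*\subseteq X(\U^*)$, and the inclusion is usually strict.

For tuples in $\U^*$, types, rank, independence and algebraicity refer to the field language and are taken over $\U$, unless we say otherwise.

\begin{Lemma}\label{star}
Let $Y\subseteq X$ be type-definable.
\newline (i) $Y$ is relatively definable in $X$ if and only if $X^*\cap Y(\U^*)=Y^*$.
\newline (ii) If $y\in X(\U^*)$ is independent from a finite tuple $x$, then $\tp(y/\U x)$ is realized in $X^*$.
\end{Lemma}
\begin{proof}
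(i) Left to right is clear. Conversely, the equality says that the predicate $X\setminus Y$ is inconsistent with the formulas defining $Y$. By saturation, finitely many of them cut out $Y$ in $X$.

(ii) Suppose $\phi(x,y)$ holds. By stability, the set of $b$ in $\U$ satisfying $\phi(x,b)$ is defined by a formula $\psi$ over $\U$, and by independence $\psi(y)$ holds. As $\U$ is saturated, $\psi$ has a solution in $X$. So $\tp(y/\U x)$ is finitely satisfiable in $X$, hence realized in $X^*$.
\end{proof}

\section{Quantifier elimination for groups of finite relative Morley rank}

\begin{Theorem}\label{QE}
Let $\G$ be a type-definable group in $\U$, of finite $U$-rank and with the DCC; for instance, a group of finite relative Morley rank. Then $\G$ has QE. Moreover, if $\G$ is presented as a subgroup of an algebraic group, the $\lambda$-topology on each $\G^n$ is Noetherian.
\end{Theorem}

By Fact \ref{groups}, we may take all the groups in this section to be subgroups of algebraic groups. We will study the points which do not distinguish between the two extensions of a closed set.

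\begin{Definition}
For $x\in V(\U^*)$, let $\loc(x)\subseteq V(\U)$ be the smallest closed set $Z$ with $x\in Z(\U^*)$. We call $x$ {\em good} if $x\in\loc(x)^*$.
\end{Definition}

So a good point of $Z(\U^*)$, with $Z$ closed, belongs to $Z^*$. Goodness can be tested in an affine chart containing $x$. There, $a\in\loc(x)$ just if $x_\infty\mapsto a_\infty$ defines a homomorphism of $\U$-algebras $\U[x_\infty]\to\U$. A subtuple of a good tuple is clearly good.

\begin{Lemma}\label{good}
Let $x$ be good.
\newline (i) If $y$ is algebraic over $x$, then $(x,y)$ is good.
\newline (ii) If $y$ is good and independent from $x$, then $(x,y)$ is good.
\end{Lemma}
\begin{proof}
(i) We may assume that $y$ is a single element. Put $R=\U[x_\infty]$. As $y$ is separable over $\U(x_\infty)$, there is a nonzero $d\in R$ such that the monic minimal polynomial $F$ of $y$ has coefficients in $R[1/d]$, and $y\in R[1/d][y^p]$. The ring
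$$R'=R[1/d][y]\cong R[1/d][Y]/(F)$$
is generated over $\U$ by its $p$-th powers, so it is closed under the $\lambda$-functions. Any homomorphism of $\U$-algebras $R'\to\U$ commutes with these functions, by uniqueness of components. Therefore
$$a\in\loc(x),\quad d(a_\infty)\neq0,\quad F(a_\infty,b)=0\quad\Longrightarrow\quad(a,b)\in\loc(x,y).$$
This implication transfers to $\U^*$, where it applies to $(x,y)$.

(ii) By Fact \ref{scf}, $\U[x_\infty,y_\infty]=\U[x_\infty]\otimes_\U\U[y_\infty]$. So $\loc(x,y)=\loc(x)\times\loc(y)$.
\end{proof}

The next lemma is a form of Zilber's indecomposability argument. For types $q,r$ of a group, $q*r$ denotes the type of the product of independent realizations.

\begin{Lemma}\label{zilber}
Let $\G$ be an infinite type-definable group of finite rank. It has a connected normal type-definable subgroup $N$, of rank $k\geq1$, with the following properties.
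\newline (i) For each rank one type $r_1$ of $\G$ there are rank one types $r_2,\dots,r_k$ of $\G$ such that $r_1*\dots*r_k$ is the generic type of a coset $Na$, $a\in\G$.
\newline (ii) $N\subseteq R_1\cdots R_{2k}$ for some type-definable sets $R_i\subseteq\G$ of rank one.
\end{Lemma}
\begin{proof}
Given $r_1$, choose rank one types $r_2,\dots,r_k$ such that $q=r_1*\dots*r_k$ has rank $k$, with $k$ as large as possible. The right stabilizer $S$ of $q$ has rank at most $k$. Put $N=S^0$.

Let $r$ be any rank one type of $\G$, and let $g,v$ be independent realizations of $q,r$. By maximality $gv$ has rank $k$, so it is independent from $v$. This says that right translation by $v$ takes $q$ to $q*r$. Hence $r$ lies in a right coset of $S$ and, being a type over $\U$, in a right coset of $N$.

The same then holds for products of rank one types: if $u_1\in Na_1$ and $u_2$ has rank one, then $a_1u_2\in Na_2$ for some $a_2\in\G$, so $u_1u_2\in Na_2$, and so on. In particular $q$ lies in a coset $Na$, and comparing ranks shows that it is the generic type of this coset. It also follows that $N$ contains the group obtained from any other choice of the $r_i$. So $N$ is independent of the choices, hence normal, and (i) holds.

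Finally, over a small model over which these data are defined, each element of $N$ is a product of two generics. Each of these is a product of $k$ realizations of fixed rank one types. This gives (ii).
\end{proof}

Suppose now that $\G$ is infinite, connected, of finite rank, and has the DCC. Let $N$ be as in Lemma \ref{zilber}.

\begin{Lemma}\label{rankone}
If $x$ is good and $u\in\G^*$ has rank at most one, then $(x,u)$ is good.
\end{Lemma}
\begin{proof}
If $u$ is algebraic over $x$, use Lemma \ref{good}(i). Otherwise $u$ has rank one and is independent from $x$, so it suffices to see that $u$ is good. By Lemmas \ref{zilber}(i) and \ref{star}(ii), there are $u_2,\dots,u_k\in\G^*$ of rank one and $a\in\G$ such that $g=uu_2\cdots u_ka^{-1}$ is generic in $N$. By the DCC, $N$ is relatively definable in $\G$, so
$$g\in\G^*\cap N(\U^*)=N^*=\loc(g)^*.$$
Thus $g$ is good. As $g$ has rank $k$, the element $u$ is algebraic over $g$, and so is good.
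\end{proof}

We now form the quotient by $N$. Let $N_m\subseteq G_m$ be the Zariski closures of $\lambda_m(N)\subseteq\lambda_m(\G)$. They are algebraic groups over $\U$, with $N_m$ normal. As $N$ is closed and $\G$ has the DCC, for some $m_0$ the homomorphism $\pi:\G\to(G_{m_0}/N_{m_0})(\U)$ has kernel $N$. Its image $\G'$ is a connected type-definable group with the DCC, of smaller rank than $\G$.

\begin{Lemma}\label{fibre}
Let $x$ be a tuple and $y\in\G^*$. Suppose that $(x,\pi y)$ is good and that $\tp(x,yc)=\tp(x,y)$ for all $c\in N$. Then $(x,y)$ is good.
\end{Lemma}
\begin{proof}
Let $j$ be the length of $x$. By transfer, it suffices to prove that for $a\in\U^j$ and $b\in\G$,
$$(a,\pi b)\in\loc(x,\pi y)\quad\Longrightarrow\quad(a,b)\in\loc(x,y).$$
Let $Z=\lambda_m^{-1}(Z_m)$ be a basic closed set with $(x,y)\in Z(\U^*)$. The set
$$\{(\alpha,\beta)\in\Lambda_m\mathbb A^j\times G_m:\{\alpha\}\times\beta N_m\subseteq Z_m\}$$
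is Zariski closed and $N_m$-invariant. So it is the preimage of a Zariski closed subset $Y_m$ of $\Lambda_m\mathbb A^j\times G_m/N_m$. It contains $\lambda_m(x,y)$, by the hypothesis on types and the density of $\lambda_m(N)$ in $N_m$.

The rule $h(\pi b)=\lambda_m(b)N_m$ defines a homomorphism on $\G'$. Its graph is type-definable, so $h$ is relatively definable. By Fact \ref{groups}(iii),
$$Y=\{(a,b')\in\U^j\times\G':(\lambda_m(a),h(b'))\in Y_m\}$$
is closed. As $(x,\pi y)\in Y(\U^*)$, we have $\loc(x,\pi y)\subseteq Y$. But $(a,\pi b)\in Y$ implies $(a,b)\in Z$. As $Z$ was arbitrary, we are done.
\end{proof}

\begin{Proposition}\label{main}
Let $\G$ be of finite rank with the DCC, and let $x$ be good.
\newline (i) For every $y\in\G^*$, the tuple $(x,y)$ is good.
\newline (ii) For every $y\in\G(\U^*)$, the type $\tp(y/\U x)$ is realized in $\G^*$.
\end{Proposition}
\begin{proof}
We use induction on the rank of $\G$, the finite case being trivial. As $\G^0$ has finite index, we may translate $y$ and assume $\G$ connected. Take $N$, $R_i$, $\pi$ and $\G'$ as above.

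(i) Suppose first that $y\in N^*$. By transfer, $y=v_1\cdots v_{2k}$ with $v_i\in R_i^*$. Adjoining the $v_i$ one at a time by Lemma \ref{rankone}, and then $y$ by Lemma \ref{good}(i), we see that $(x,y)$ is good.

In general, $(x,\pi y)$ is good by induction. By Lemma \ref{star}(ii), choose $v\in N^*$ generic in $N$ over $\U xy$. Lemma \ref{fibre} applies to $(x,yv)$, which is therefore good. By the first case $(x,yv,v)$ is good, and hence so is $(x,y)$.

(ii) By induction, we may replace $y$ by another realization of its type over $\U x$ and assume that $\pi y\in(\G')^*$. By transfer there is $y'\in\G^*$ with $\pi y'=\pi y$, and $(x,y')$ is good by (i). Write $y=y'v_1\cdots v_{2k}$ with $v_i\in R_i(\U^*)$.

We move the $v_i$ into $\G^*$ successively, keeping their joint type over $\U xy'$. Suppose that $v_1,\dots,v_{i-1}\in\G^*$, so that $w=(x,y',v_1,\dots,v_{i-1})$ is good. If $v_i$ is algebraic over $w$, then it is good; as $\G$ is closed, it already lies in $\G^*$. If not, it has rank one and is independent from $w$, and Lemma \ref{star}(ii) realizes $\tp(v_i/\U w)$ in $\G^*$. At the end, $y'v_1\cdots v_{2k}$ is the required element.
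\end{proof}

\begin{proof}[Proof of Theorem \ref{QE}.]
By Proposition \ref{main}(i), all tuples from $\G^*$ are good. Let $\phi$ be a formula over $\U$, and let $D$ be the type-definable set $\{a\in\G^n:\exists b\in\G\ \phi(a,b)\}$. Suppose $x\in(\G^*)^n\cap D(\U^*)$. Then $\phi(x,y)$ holds for some $y\in\G(\U^*)$, hence for some $y\in\G^*$ by Proposition \ref{main}(ii). So $x\in D^*$. By Lemma \ref{star}(i), $D$ is relatively definable.

By goodness and the same lemma, every closed subset of $\G^n$ is relatively definable. Applying this to the intersection of a descending chain of closed sets, and using compactness, we see that the chain is eventually constant.
\end{proof}

\section{Quantifier elimination for $G^\sharp$}

Let $G$ be a semiabelian variety over $\U$, with maximal torus $T$ and abelian quotient $A$. The group $G^\sharp$ has finite $U$-rank \cite{Hr}. Put
$$T_pG=\varprojlim_m G(\U)[p^m],\qquad r(G)=\operatorname{rank}_{\Z_p}T_pG,\qquad d(G)=r(A)-r(G).$$
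Note that only $\U$-rational torsion points are counted.

\begin{Theorem}\label{criterion}
The following are equivalent:
\newline (i) $G^\sharp$ has QE;
\newline (ii) $G^\sharp\cap T=T^\sharp$;
\newline (iii) $d(G)=0$;
\newline (iv) $G^\sharp$ has the DCC;
\newline (v) the $\lambda$-topology on every $(G^\sharp)^n$ is Noetherian.
\end{Theorem}

The case $T=0$ is \cite[Theorem 3.1]{BBP}. More generally, QE holds for every extension of $A$ by a torus as soon as $A(\U)$ has finite $p$-power torsion. Condition (ii) is the exactness condition studied in \cite{BBP1}, where it is related to torsion and to relative Morley rank; the new point is its equivalence with (i). The two lemmas below are essentially known from \cite{Hr} and \cite{BBP1}, and we include the short proofs. Recall that semiabelian subvarieties and homomorphisms are defined over any separably closed field of definition of the groups concerned, by density of the prime-to-$p$ torsion.

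\begin{Lemma}\label{sharp}
(i) If $D\subseteq G(\U)$ is definable, then for large $m$ the set $\{y\in G(\U):p^my\in D\}$ is Zariski constructible. It is Zariski closed if $D$ is basic closed.
\newline (ii) A type-definable subgroup of $G(\U)$ with Zariski closure $H$ contains $(H^0)^\sharp$. A surjective homomorphism $G\to G'$ maps $G^\sharp$ onto $(G')^\sharp$.
\newline (iii) If $G$ is defined over $C$, then $G^\sharp=G(C)$.
\end{Lemma}
\begin{proof}
Multiplication by $p^m$ factors through the $m$-th Frobenius. So the coordinates of $p^my$ are locally of the form $\sum_j a_jg_j(y)^{p^m}$, with $g_j$ regular, and their components of level $m$ are the regular functions $\sum_j\lambda_{m,i}(a_j)g_j(y)$. This gives (i). For $G$ over $C$ it gives $p^mG(\U)\subseteq G(\U^{p^m})$, whence (iii).

If a basic closed set $D$ contains the subgroup in (ii), then so does the Zariski closed set given by (i). Hence $D\supseteq p^mH(\U)$. As the subgroup is closed, it contains $(H^0)^\sharp$. The last assertion follows because $G^\sharp$ is Zariski dense in $G$.
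\end{proof}

\begin{Lemma}\label{snake}
For a semiabelian subvariety $H$ of $G$ there is a natural isomorphism
$$(H\cap G^\sharp)/H^\sharp\cong\operatorname{coker}\bigl(T_pG\to T_p(G/H)\bigr).$$
This is a finitely generated $\Z_p$-module of rank $d(G)-d(H)-d(G/H)$.
\end{Lemma}
\begin{proof}
Let $V(G)$ be the inverse limit of $G(\U)$ under multiplication by $p$. By saturation, $0\to T_pG\to V(G)\to G^\sharp\to0$ is exact. By smoothness $G(\U)\to(G/H)(\U)$ is onto, so by saturation again $V(G)\to V(G/H)$ is onto, with kernel $V(H)$. The snake lemma gives the isomorphism. The rank is $r(H)+r(G/H)-r(G)$. This equals the stated number because $r$ is invariant under isogeny and $A$ is isogenous to the product of the abelian quotients of $H$ and $G/H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}.]
Put $\Theta=G^\sharp\cap T$, written multiplicatively. The module $\Theta/T(C)$ has rank $d(G)$, and is torsion free as $C$ is algebraically closed. So $d$ is always nonnegative, and (ii) is equivalent to (iii).

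Assume (iii). Then $H^\sharp$ has finite index in $H\cap G^\sharp$ for all semiabelian $H\subseteq G$. In a descending chain of type-definable subgroups the Zariski closures stabilize, so the chain stabilizes by Lemma \ref{sharp}(ii). This gives (iv). Conversely, (iv) makes the subgroup $T(C)$ of $\Theta$ relatively definable. Its index is bounded, hence finite, giving (iii).

By Theorem \ref{QE}, (iv) implies (i) and (v). As subgroups are closed, (v) implies (iv).

It remains to show that (i) implies (ii). Suppose that $\chi(u)\notin C$ for some $u\in\Theta$ and some character $\chi$ of $T$. Suppose also that
$$\{x\in\Theta:\exists y\in\Theta\ \ \chi(x)+\chi(y)=1\}=\Theta\cap D,$$
with $D\subseteq T(\U)$ definable. For large $m$, the set $Z=\{x\in T(\U):x^{p^m}\in D\}$ is constructible. It contains every $c\in T(C)$ with $\chi(c)\neq1$, so it contains a dense Zariski open set. Hence $cu\in Z$ for all $c$ in a dense open subset of $T(C)$.

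Put $w=\chi(u)^{p^m}$. We have shown that $1-cw\in\chi(\Theta)$ for all but finitely many $c\in C$. As $w\notin C$, these elements lie in distinct cosets of $C^\times$. But $\chi(\Theta)/C^\times$ has cardinality at most $2^{\aleph_0}$, a contradiction.
\end{proof}

\section{The first order theory of $G^\sharp$ for arbitrary $G$}

Let $\Delta\subseteq\U^\times$ be generated by $C^\times$ and the values of all characters on $G^\sharp\cap T$. This group is type-definable, since a basis of the characters suffices. By Lemma \ref{snake}, $\Delta/C^\times$ is the image of a power of $T_pA$ in the torsion free $\Z_p$-module $\U^\times/C^\times=\varprojlim\U^\times/(\U^\times)^{p^m}$. So $\Delta/C^\times\cong\Z_p^\rho$ for some $\rho$. As $C^\times$ is divisible, we may fix a homomorphic section $s:\Z_p^\rho\to\Delta$, and identify $\Delta$ with $C^\times\times\Z_p^\rho$.

Let $\B_F$ be the structure, with all elements named, which consists of
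\begin{itemize}
\item the field $C$;
\item the $\Z_p$-module $\Z_p$, with predicates for the subgroups $p^m\Z_p$;
\item the set $\N$, with successor and predicates for congruence classes;
\item the map $e\mapsto p^e$ from $\N$ to $\Z_p$ and, for each $a\in C$, the map $e\mapsto a^{p^e}$ from $\N$ to $C$.
\end{itemize}
An {\em $F$-set} is a set defined in $\B_F$ by a formula $\exists e\in\N^l\,\phi(z,e)$, with $\phi$ quantifier-free. The letter $Q$ will always denote a semiabelian variety over $C$; using affine charts, we regard $Q(C)$ as a definable set in the field $C$.

\begin{Theorem}\label{general}
For every semiabelian variety $G$, the induced structure on $G^\sharp$ is superstable. Each subset of $(G^\sharp)^n$ definable in it is a Boolean combination of sets
\begin{equation}\label{form}
\{x:\exists z\in D\ \ (x,z)\in E\},
\end{equation}
where $E$ is a coset of a type-definable subgroup of $(G^\sharp)^n\times Q(C)\times\Delta^k$, and $D\subseteq Q(C)\times\Delta^k$ is a Boolean combination of $F$-sets.
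\end{Theorem}

\begin{Theorem}\label{ff}
Suppose that $G$ is defined over $K=\F_p(t_1,\dots,t_\ell)^{\rm sep}$, with $K\prec\U$. Then each subset of $(G^\sharp)^n$ definable in the induced structure is a Boolean combination of relatively definable sets and cosets of type-definable subgroups. Moreover these Boolean combinations are closed under projection.
\end{Theorem}

\subsection{Reducing to the torus}

Let $\A$ be the structure with sorts $G^\sharp$, $\Delta$ and all the $Q(C)$, and with a predicate for each type-definable subgroup of a finite product of sorts.

\begin{Lemma}\label{abelian}
$\A$ has quantifier elimination and is superstable. The type-definable subgroups of $Q(C)$ are algebraic, and those of $Q(C)\times\Delta^k$ are definable in $\B_F$.
\end{Lemma}
\begin{proof}
We use two standard facts on modules and abelian structures \cite{Pr}. Every formula is equivalent to a Boolean combination of positive primitive ones. Superstability means that no sort has an infinite descending chain of positive primitive subgroups with infinite indices. Our predicates are closed under intersection and projection, so the first fact gives quantifier elimination.

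Consider a type-definable subgroup lying between $H^\sharp$ and $H\cap G^\sharp$, or between $(C^\times)^k$ and $\Delta^k$. It is an intersection of relatively definable subgroups of bounded, hence finite, index. So its image in the finitely generated $\Z_p$-module $(H\cap G^\sharp)/H^\sharp$, or $(\Delta/C^\times)^k$, is a submodule. By Lemma \ref{sharp}(ii), along a descending chain in a sort, first the Zariski closure and then the rank of this submodule become constant. From then on the indices are finite. The same lemma gives the assertion about $Q(C)$.

Let $N\subseteq Q(C)\times\Delta^k$ be a type-definable subgroup. Passing to a subgroup of finite index, assume that its Zariski closure $H$ is connected. Then $H$ is defined over $C$, and $N\supseteq H(C)$. Write an element of $N$ as $c\cdot s(\nu)$, with $c$ a $C$-point. The image of $s(\nu)$ modulo $H$ is a $C$-point of the torus $\Gm^kH/H$. Each character of this torus takes on it a value in $C^\times\cap s(\Z_p^\rho)=\{1\}$. So $s(\nu)$ and $c$ both lie in $H$. Thus $N=H(C)\times s(L)$ for a submodule $L$, and this is definable in $\B_F$.
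\end{proof}

Call a structure $\B$ {\em auxiliary} if it shares with $\A$ some of the sorts other than $G^\sharp$, and defines without parameters all predicates of $\A$ on the shared sorts. There are two examples: $\B_F$, sharing $\Delta$ and the $Q(C)$; and the field $C$ with its elements named, sharing only the $Q(C)$. The following is the familiar argument for enriching a stably embedded set (compare the appendix of \cite{CH}).

\begin{Proposition}\label{enrich}
Let $\B$ be auxiliary and let $\M$ be the union of $\A$ and $\B$. Every subset of $(G^\sharp)^n$ definable in $\M$ is a Boolean combination of sets of the form (\ref{form}), with $z$ in the shared sorts, $E$ a coset of a type-definable subgroup and $D$ definable in $\B$. If $\B$ is superstable, so is $\M$.
\end{Proposition}
\begin{proof}
Work in a sufficiently saturated $\M'\succ\M$ whose reduct $\B'$ is strongly homogeneous. Let $x$ be a finite tuple in the sorts of $\A$. For each predicate $N$ such that $N(x,z)$ has a solution $z$ in the shared sorts, choose one, $z_N$. Then $N(x,z)$ is equivalent to $N(0,z-z_N)$. So the $\A$-type of $x$ over the small set of witnesses $z_N$ implies its $\A$-type over all of the shared sorts.

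Consider maps $\theta\cup\{x\mapsto x'\}$, where $\theta$ is an automorphism of $\B'$, which are elementary for $\A$. By the previous paragraph and saturation, they form a back-and-forth system. They are therefore elementary for $\M$.

Suppose that $x$ and $x'$ satisfy the same formulas $\exists z\,(N(x,z)\wedge D(z))$, with $D$ a formula of $\B$. By saturation there are $z'_N$ satisfying $N(x',z'_N)$ and having the same joint $\B$-type as the $z_N$. If $\theta$ sends each $z_N$ to $z'_N$, then $\theta\cup\{x\mapsto x'\}$ is one of our maps. So $x$ and $x'$ have the same type. Compactness gives the first assertion, cosets arising on substituting parameters.

Now let $\M_0\prec\M'$ have sufficiently large cardinality $\mu$. Witnesses for its tuples can be chosen in $\M_0$. So the type over $\M_0$ of a finite tuple $w$ from $\B'$ is determined by its $\B$-type over the $\B$-part of $\M_0$, and there are at most $\mu$ such types. By superstability of $\A$, the $\A$-type of any $x$ over $\M_0$ and the shared sorts does not fork over $\M_0w$, for some finite $w$. For a given $w$ there are at most $\mu$ such $\A$-types, and each determines the type of $x$ over $\M_0$ in $\M'$. Hence $\M$ is $\mu$-stable for all large $\mu$.
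\end{proof}

\begin{Fact}[Hrushovski]\label{hrush}
Let $X$ be an irreducible subvariety of a semiabelian variety $G$ over $\U$, with finite stabilizer, such that $X\cap G^\sharp$ is Zariski dense in $X$. Then $X$ lies in a translate of $f(Q)$, for some semiabelian variety $Q$ over $C$ and some homomorphism $f:Q\to G$.
\end{Fact}

\noindent{\em Comments.} This is what the proof of Mordell-Lang in \cite{Hr} establishes once the finite rank group has been replaced by $G^\sharp$. See \cite{BBP2} for the socle theorem in the semiabelian setting.

\begin{Lemma}\label{reduce}
Let $\M$ be an expansion of $\A$ which defines $Z\cap(C^j\times\Delta^k)$ for every Zariski closed $Z$ over $\U$. Then $\M$ defines, with parameters, every relatively definable subset of $(G^\sharp)^n$.
\end{Lemma}
\begin{proof}
By Lemma \ref{sharp}(i), such a subset is $p^m(X\cap(G^\sharp)^n)$ with $X$ constructible. So it is enough to define $X\cap(G^\sharp)^n$ for $X$ Zariski closed. We may assume that $X$ is irreducible, contains $0$, and meets $(G^\sharp)^n$ densely. Let $\psi$ be the quotient map by the reduced connected stabilizer of $X$. By Fact \ref{hrush}, $\psi(X)\subseteq f(Q)$ for some $f$ and $Q$. Put $H=\psi^{-1}(f(Q))$, and identify its maximal torus $T_H$ with $\Gm^k$.

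The group $H^\sharp+(T_H\cap(G^\sharp)^n)$ has finite index in $H\cap(G^\sharp)^n$. Indeed, if $B$ is the image of $H$ in $A^n$, then $H^\sharp$ maps onto $B^\sharp$, which has finite index in $B\cap(A^\sharp)^n$; and $T_H$ has finite index in $H\cap T^n$. Also $\psi(H^\sharp)=f(Q(C))$ by Lemma \ref{sharp}, and $T_H\cap(G^\sharp)^n\subseteq\Delta^k$.

So a point $x\in(G^\sharp)^n$ lies in $X$ if and only if, for one of finitely many coset representatives $a$, there is $(c,u)\in Q(C)\times\Delta^k$ with
$$\psi(x-a)=f(c)+\psi(u)\quad\text{and}\quad\psi(a)+f(c)+\psi(u)\in\psi(X).$$
The first condition is definable in $\A$. The second is a Zariski closed condition on $(c,u)$.
\end{proof}

\subsection{The general case}

We work again in $\U^*$. For $e\in\N^*$ write $\Fr^e(a)=a^{p^e}$. Call two elements of $\N^*$ {\em far apart} if their difference is infinite.

\begin{Lemma}\label{core}
Finite tuples of $\B_F^*$ which lie in the same $F$-sets are conjugate under an automorphism of $\B_F^*$. Every definable set of $\B_F$ is a Boolean combination of $F$-sets, and $\B_F$ is superstable.
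\end{Lemma}
\begin{proof}
Let $e_0,\dots,e_l$ be pairwise far apart. If $a$ is an algebraically independent tuple from $C$, distinct standard monomials in the $\Fr^{e_i}(a)$ are distinct monomials in $a$. So the fields $\Fr^{e_i}(C)$ are algebraically independent, hence linearly disjoint, over $\FP$. The action of $\Fr^e$ on $\FP$ depends only on the congruence classes of $e$. Likewise $\Z_p^*=\Z_p\oplus W$, where $W=\bigcap_mp^m\Z_p^*$ is a $\mathbb Q_p$-vector space, and the $p^{e_i}$ with $e_i$ infinite are linearly independent in $W$. (Here and below, $\Z_p^*$ is the nonstandard extension.)

Let $L$ be the field generated by all the $\Fr^e(C)$, and $W_0$ the span of the $p^e$ with $e$ infinite. It follows that each automorphism of the sort $\N^*$ induces automorphisms of $L$ and $W_0$. Arbitrary extensions of these to the field $C^*$ and the space $W$ give an automorphism of $\B_F^*$.

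Let $z,z'$ lie in the same $F$-sets. Choose a finite tuple $e$, containing the $\N$-coordinates of $z$, such that the algebraic relations of $z$ over $L$ and its linear relations over $\Z_p+W_0$ are generated by ones involving only $e$. By saturation there is $e'$ such that $(z',e')$ has the same quantifier-free type as $(z,e)$. So the transcendence degree of $z'$ over $L$, and its dimension over $\Z_p+W_0$, are at most those of $z$. By symmetry they are equal. As $L$ is regular over the subfield generated by $C$ and the $\Fr^{e'_i}(C)$, the tuple $z'$ satisfies no further relations. An automorphism of $\N^*$ taking $e$ to $e'$ thus extends to one of $\B_F^*$ taking $z$ to $z'$. The second assertion follows by compactness.

These arguments apply in any sufficiently saturated model. Given a parameter set $P$ of large cardinality $\mu$, add to it at most $\mu$ integers accounting for its relations over $L$ and $\Z_p+W_0$. Automorphisms of $\N^*$ fixing the integers of $P$ now extend to automorphisms over $P$, so finite tuples $e$ fall into at most $\mu$ orbits over $P$. An element of $C^*$ is either algebraic over $P$, $C$ and finitely many $\Fr^e(C)$, or belongs to the single orbit of elements transcendental over $L(P)$. The same holds linearly in $W$. So there are at most $\mu$ types over $P$.
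\end{proof}

We also need linear disjointness for the twists of $\U$. Put $C_e=\bigcap_{m\in\N}(\U^*)^{p^{e+m}}$, a field containing $C^*$.

\begin{Lemma}\label{disjoint}
Let $e_0<\dots<e_l$ be pairwise far apart, and let $I$ be a basis of $\U$ over $C$. The products $\prod_i\Fr^{e_i}(b_i)$, for $(b_0,\dots,b_l)\in I^{l+1}$, are linearly independent over $C_{e_l}$.
\end{Lemma}
\begin{proof}
Take finitely many elements of $I$. The $\U$-spans of their spaces of relations over $\U^{p^m}$ decrease with $m$, so they stabilize. The reduced echelon basis of the limit has entries in every $\U^{p^m}$, so in $C$; hence the limit is zero. The elements are thus independent over some $\U^{p^m}$, and by transfer over $C_0$. Applying $\Fr^{e_i}$, we see that $\Fr^{e_i}(I)$ is independent over $C_{e_i}$. This field contains $C_{e_l}$ and all $\Fr^{e_j}(\U)$ with $j>i$, so the lemma follows by induction.
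\end{proof}

\begin{Lemma}\label{digits}
Let $c\in(C^*)^j$ and $\nu\in(\Z_p^*)^{\rho k}$. Let $X\subseteq\mathbb A^j\times\Gm^k$ be the Zariski locus of $(c,s(\nu))$ over $\U$, and suppose that no nontrivial subtorus of $\Gm^k$ stabilizes $X$. Then
$$\nu=\nu_0+p^{e_1}\nu_1+\dots+p^{e_l}\nu_l,$$
with $l\leq k$, the $\nu_i$ standard, and $0,e_1,\dots,e_l$ pairwise far apart. If the Zariski locus over $C$ of every tuple from $\Delta$ is a coset of a subtorus, then $\nu$ is standard.
\end{Lemma}
\begin{proof}
Let $\nu_0$ be the $p$-adic standard part of $\nu$. If $\nu\neq\nu_0$, the difference is $p^{e_1}$ times a vector not divisible by $p$, with $e_1$ infinite. Let $\nu_1\neq0$ be the standard part of that vector, and continue in this way as long as the remainder is nonzero. Each $e_{i+1}-e_i$ is infinite.

Suppose $\nu_1,\dots,\nu_l$ have been defined. Then
$$s(\nu)=y\prod_{i=1}^l\Fr^{e_i}(s(\nu_i)),$$
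where $y$, like $c$, is rational over the compositum $\U C_{e_l}$. Let $V_i$ be the twist by $\Fr^{e_i}$ of the locus of $s(\nu_i)$ over $C$. It is irreducible of positive dimension. By Lemma \ref{disjoint}, the tuple of the $\Fr^{e_i}(s(\nu_i))$ is generic in $V_1\times\dots\times V_l$ over $\U C_{e_l}$. Writing $P_i$ for the Zariski closure of $V_1\cdots V_i$ in $\Gm^k$, with $P_0=\{1\}$, we get
$$(c,s(\nu))\in\{c\}\times yP_l\subseteq X.$$
If a subtorus $S$ stabilizes $P_l$, then the $S$-orbit of the generic point $(c,s(\nu))$ lies in $X$. As $S$ is defined over $\F_p$, it stabilizes $X$, and so is trivial.

If $l>k$, then $\dim P_i=\dim P_{i-1}$ for some $i$. In that case $P_i=vP_{i-1}$ for all $v\in V_i$. So $P_i$, and with it $P_l$, is stable under the nontrivial subtorus generated by $V_iV_i^{-1}$, a contradiction. Under the last hypothesis of the lemma, $V_1$ would itself be a coset, giving a contradiction already for $l=1$.
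\end{proof}

\begin{proof}[Proof of Theorem \ref{general}.]
By Proposition \ref{enrich} and Lemmas \ref{reduce} and \ref{core}, it suffices to show that for Zariski closed $Z$, the set of $(c,\nu)\in C^j\times\Z_p^{\rho k}$ with $(c,s(\nu))\in Z$ is definable in $\B_F$. (The $C^\times$-coordinates of $\Delta^k$ have been absorbed into $c$.) By Lemma \ref{core} and compactness, it suffices to show that its extension is invariant under each automorphism $\theta$ of $\B_F^*$.

So let $(c,s(\nu))\in Z(\U^*)$. We may replace $Z$ by the locus $X$ of this point. After a monomial change of coordinates, $X=X'\times S$, where $S$ is a coordinate subtorus and $X'$ is stabilized by no nontrivial subtorus. Dropping the coordinates of $S$, we can apply Lemma \ref{digits}. With $e_0=0$ we obtain
$$s(\nu)=\prod_i\Fr^{e_i}(s(\nu_i)),\qquad s(\theta\nu)=\prod_i\Fr^{\theta e_i}(s(\nu_i)).$$
By Lemma \ref{disjoint}, the ring generated by $C^*$ and the $\Fr^{e_i}(\U)$ is the tensor product over $C^*$ of the rings $\U\otimes_{C,\Fr^{e_i}}C^*$. The same holds for the $\theta e_i$, which are also pairwise far apart. On $C$ we have $\theta\circ\Fr^{e_i}=\Fr^{\theta e_i}$. So $\theta$ extends to an isomorphism of these two rings, sending $\Fr^{e_i}(u)$ to $\Fr^{\theta e_i}(u)$ for $u\in\U$. It fixes $\U$ and takes $(c,s(\nu))$ to $(\theta c,s(\theta\nu))$, which therefore lies in $X$.
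\end{proof}

\subsection{The function field case}

Now let $G$ and $K$ be as in Theorem \ref{ff}.

\begin{Lemma}\label{free}
(i) $\Delta\cap K=(\FP)^\times$.
\newline (ii) The Zariski locus over $C$ of every tuple from $\Delta$ is a coset of a subtorus.
\end{Lemma}
\begin{proof}
The presentation of $\Delta/C^\times$ as a quotient of a power of $T_pA$ is natural. It is thus equivariant for automorphisms of $\U$ which fix a field of definition of $G$ and of the characters of $T$.

(i) Let $x\in\Delta\cap K$. Choose a finitely generated such field $K_0$, containing $x$, with $K=K_0^{\rm sep}$. Spread $A$ out to an abelian scheme of constant $p$-rank over a smooth $\F_p$-variety with function field $K_0$. Let $\tau\in{\rm Gal}(K/K_0)$ be a Frobenius element at a closed point. It acts on $\varprojlim A(K^{\rm alg})[p^m]$ as Frobenius does on the Tate module of the closed fibre. That fibre has finitely many rational points, so $1$ is not an eigenvalue.

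Extend $\tau$ to $\U$. Then $1$ is not an eigenvalue on $T_pA$, nor on the torsion free module $\Delta/C^\times$. As $\tau x=x$, we get $x\in C\cap K=\FP$.

(ii) We claim that elements of $\Delta$ in distinct cosets of $C^\times$ are linearly independent over $C$. Otherwise a minimal relation can be normalized as $x_1+\dots+x_j=1$, with the $x_i\in\Delta\setminus C$ linearly independent over $C$. An automorphism of $\U$ over $K$ fixes $T_pA$, so it multiplies each $x_i$ by an element of $C^\times$. By linear independence it fixes each $x_i$. So $x_i\in K$, contradicting (i).

Hence elements of $\Delta$ which are multiplicatively independent modulo $C^\times$ are algebraically independent over $C$. After a monomial change of coordinates, any tuple from $\Delta$ consists of such elements and of elements of $C^\times$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ff}.]
Let $\M$ be the union of $\A$ and the field $C$. Let $Z\subseteq\mathbb A^j\times\Gm^k$ be Zariski closed. For $u_0\in\Delta^k$ and a subtorus $S$, consider
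$$\{(c,u)\in C^j\times\Delta^k:\exists c'\in(C^\times)^k\ \ (u\in u_0c'S\ \text{ and }\ \{c\}\times u_0c'S\subseteq Z)\}.$$
This subset of $Z$ is definable in $\M$, since the last condition defines an algebraic set in $C$.

Take a point $(c,c's(\nu))$ of $(Z\cap(C^j\times\Delta^k))^*$, and let $S$ be the largest subtorus stabilizing the locus of $(c,c',s(\nu))$ through the last factor. By Lemmas \ref{digits} and \ref{free}(ii), $s(\nu)$ is congruent modulo $S$ to a standard $u_0\in\Delta^k$. So the point lies in the extension of one of the displayed sets. By saturation, finitely many of them cover $Z\cap(C^j\times\Delta^k)$. By Lemma \ref{reduce}, $\M$ defines all relatively definable subsets of $(G^\sharp)^n$. It also defines all cosets of type-definable subgroups.

By Proposition \ref{enrich}, it remains to consider a set $Y$ of the form (\ref{form}), with $D\subseteq Q(C)$ constructible and $E$ a coset of a subgroup $N$. The group $N_0=\{z:(0,z)\in N\}$ is algebraic. Replacing $D$ by the constructible set $D+N_0$ does not change $Y$. Now the projection $E'$ of $E$ to $(G^\sharp)^n$ is the disjoint union of $Y$ and the set obtained in the same way from the complement of $D$. Both are type-definable, so by compactness $Y$ is the intersection of the coset $E'$ with a definable set.
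\end{proof}

In \cite{BBP}, the passage from Manin-Mumford to Mordell-Lang rests on the fact that the torsion of $A^\sharp$ is an elementary substructure. We can now say exactly how far that fact extends. We use R\"ossler's Theorem of the Kernel \cite{Ro}: for an abelian variety $A$ over $K=\F_p(t)^{\rm sep}$, the group $A^\sharp(K)=A^\sharp\cap A(K)$ is torsion.

\begin{Corollary}
Let $G$ be a semiabelian variety over $K=\F_p(t)^{\rm sep}\prec\U$. Then $G^\sharp(K)$ is the torsion subgroup of $G^\sharp$. It is an elementary substructure of $G^\sharp$, with the structure induced over $K$, if and only if $d(G)=0$.
\end{Corollary}
\begin{proof}
Torsion points of $G(\U)$ are rational over $K$. Conversely, by R\"ossler's theorem a point of $G^\sharp(K)$ has a nonzero multiple in $T$, and this is torsion by Lemma \ref{free}(i).

If $d(G)>0$, then $(G^\sharp\cap T)\setminus T(\U^{p^m})$ is nonempty for some $m$. It is relatively definable over $K$ and has no torsion point.

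Suppose $d(G)=0$. By QE and Lemma \ref{sharp}(i), it suffices to show the following: if $X\subseteq G$ is irreducible over $K$ and meets $G^\sharp$ densely, then the torsion points of $G^\sharp$ are dense in $X$. For semiabelian $H\subseteq G$, the group $H\cap G^\sharp$ contains the divisible group $H^\sharp$ with finite index. So it is a finite union of torsion translates of $H^\sharp$, and torsion points of $(G/H)^\sharp$ lift to torsion points of $G^\sharp$. Also $d(G/H)=0$.

We may therefore divide by the connected stabilizer of $X$, and assume by Fact \ref{hrush} that $X$ lies in a translate of $H=f(Q)$. The image of $X$ in $G/H$ is a point of $(G/H)^\sharp(K)$, so is torsion. After a torsion translation, $X$ thus meets $H^\sharp=f(Q(C))$ densely. As $K$ and $C$ are linearly disjoint over $\FP$, we may by specialization take $Q$ over $\FP$, and then $f^{-1}(X)\cap Q(C)$ is an algebraic set defined over $\FP$. Its $\FP$-points are dense and are torsion.
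\end{proof}

\begin{Remark}
{\rm Theorem \ref{ff} fails for some $G$ defined over $\U$, so the $F$-sets in Theorem \ref{general} cannot be dispensed with.

Let $A$ be an ordinary elliptic curve over $\FP$, and $(\tau_m)$ a generator of $T_pA$. Restricting an extension of $A$ by $\Gm$ to $\langle\tau_m\rangle$ gives a map
$$A^\vee(\U)\to H^1(\U,\mu_{p^m})=\U^\times/(\U^\times)^{p^m}.$$
This is the connecting map of the isogeny dual to $A\to A/\langle\tau_m\rangle$. It is onto, because smooth groups have no nontrivial torsors over $\U$. So by saturation and Lemma \ref{snake}, for each $u\in\U^\times$ there is an extension $G_u$ such that $\Theta_u=G_u^\sharp\cap\Gm$ is the preimage of $u^{\Z_p}\subseteq\U^\times/C^\times$.

Take $t\notin\U^p$, a derivation with $t'=1$, and $G=G_t\times G_{1-t}$. Suppose that $x\in\Theta_t\setminus C$ and $1-x\in\Theta_{1-t}$. Extract $p$-th roots until $x\notin\U^p$. Then $x'/x=a/t$ and $x'/(1-x)=b/(1-t)$ with $a,b\in\F_p^\times$, so $x=bt/(a+(b-a)t)$. Substituting back gives $a=b$ and $x=t$. Hence
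$$\{x\in\Theta_t:1-x\in\Theta_{1-t}\}=(C\setminus\{0,1\})\cup\{t^{p^e}:e\in\N\}.$$
By Lemma \ref{sharp}, each relatively definable subset of $\Theta_t$, and each coset of a type-definable subgroup, differs by a finite set from a union of cosets of $C^\times$. This property passes to Boolean combinations, and the displayed set does not have it.}
\end{Remark}

\end{document}
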